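\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\newcommand{\E}{{\mathbf E}}
\newcommand{\Prob}{{\mathbf P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\bx}{\mbox{\boldmath $x$}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\sect}[1]{\bigskip\begin{center}{\large\bf #1}\end{center}}

\begin{document}

\begin{center}
{\large\bf RELIABILITY FUNCTION AT LOW RATES:\\
GAUSSIAN CHANNEL WITH INTERFERENCE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quotation}
\normalsize
The power-constrained Gaussian channel is studied in the presence of an
independent symmetric interference whose tails are lighter than Gaussian.
For every unbounded interference of this kind, the leading term of
$E(0+)-E(R)$ as $R\to0$ is found. Algebraic-geometry codes attain it. Under
a mild tail condition the expurgated bound does not. In particular, at every
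signal-to-noise ratio there are noises arbitrarily close to Gaussian for
which the expurgated bound is not tight at any sufficiently small positive
rate.
\end{quotation}

\sect{\S\;1. Introduction and main results}

Let a codeword $\bx=(x_1,\ldots,x_n)$ with $\|\bx\|^2\le An$, $A>0$, be
received as
$$
y_i=x_i+\xi_i+v_i\,,\qquad i=1,\ldots,n\,.
$$
All the $\xi_i$ and $v_i$ are independent. The $\xi_i$ are standard
Gaussian, and the $v_i$ are copies of a random variable $V$, the
{\it interference}. Their values are known neither to the encoder nor to the
decoder. Our standing assumption is that
\begin{equation}\label{assume}
V\ \mbox{is symmetric},\qquad \Prob(V\ne0)>0\,,\qquad
\E\,e^{tV^2}<\infty\quad\mbox{for all }t>0\,.
\end{equation}
Write $P_{\rm e}(R,A,n)$ for the least average error probability of a code
with $\lceil e^{Rn}\rceil$ codewords. The reliability function is
$$
E(R,A)=\limsup_{n\to\infty}\frac1n\ln\frac1{P_{\rm e}(R,A,n)}\,.
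$$
All results below remain true with $\liminf$ in place of $\limsup$.

For the pure Gaussian channel, $V=0$, Shannon \cite{Sh} determined $E(R,A)$
at rate zero, where it equals $A/4$, and above the critical rate. Later work,
including \cite{ABL,Bur}, used the code spectrum to lower the upper bound in
between. As $R\to0$, Shannon's lower bound and the upper bound of
\cite{KL,Bur} give
\begin{equation}\label{gauss}
\Big(\frac A2+o(1)\Big)\sqrt{\frac R{\ln(1/R)}}\ \le\ \frac A4-E(R,A)\ \le\
\Big(\frac A4+o(1)\Big)\sqrt{2R}\,.
\end{equation}
The right-hand side comes from random coding with expurgation. The bound of
\cite{KL} for spherical codes has recently been improved \cite{OAI,Sal}, but
linear programming cannot remove the logarithm in it \cite{Sam}. So two basic
questions are open. Is the expurgated bound the true reliability function at
low rates? And how does $E(R,A)$ leave its zero-rate value?

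This paper answers both questions once an unbounded interference, however
weak, is added (for the first question we need a slightly stronger tail
condition than (\ref{assume})). The first answer is negative. We do
{\it not} answer either question for $V=0$, and the gap in (\ref{gauss})
remains.

The expurgated bound is already known to fail for some discrete channels:
for $q$-ary symmetric channels with large square $q$ \cite{KTV}, and for
typewriter channels \cite{DP}. In the same spirit, codes improve on random
constructions for packings of $\ell_p$-balls with $p>2$ \cite{RS}, and for
binary codes of small constant weight \cite{EZ}. The codes we use are
essentially those of Ericson and Zinoviev \cite{EZ}. They carry an
algebraic-geometry code \cite{TVZ} by pulse positions, as in \cite{KS}. That
rare large pulses can be efficient under a cost constraint is also an old
idea \cite{G2}. What is new here is a matching converse for arbitrary real
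codebooks, and the evaluation of the expurgated bound over all input
distributions. The converse extends Johnson's shortening argument \cite{J}.
It does not use the code spectrum or linear programming.

The mechanism is as follows. A large pulse is hardly affected by a
light-tailed interference. So the value $A/4$ survives at rate zero, but only
sparse codewords come close to it. Larger pulses lose less to the
interference, while fewer pulses mean that two codewords must share a larger
part of their energy. For unbounded $V$ the best compromise falls in the range
where algebraic-geometry codes meet the Singleton bound to first order. Random
codes need not do so there.

We need some notation. The density of $\xi_1+V$ is
$$
f(z)=(2\pi)^{-1/2}e^{-z^2/2+\psi(z)}\,,\qquad \psi(z)=\ln\E\,e^{zV-V^2/2}\,.
$$
The Bhattacharyya distance between two inputs that differ by $u$ is
\begin{equation}\label{defL}
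d(u)=-\ln\int\sqrt{f(z-u/2)f(z+u/2)}\,dz=\frac{u^2}8-L(u)\,,
\end{equation}
and this equation defines the loss $L(u)$ caused by the interference. Put
$h(a)=a^2/(8\ln a)$ and
\begin{equation}\label{defF}
\begin{gathered}
F(R)=\min_{a\ge2}\Big\{Rh(a)+\frac{2AL(a)}{a^2}\Big\},\\
F_+(R)=\min_{a\ge2}\Big\{Rh(a)+\frac{2AL(a)}{a^2}+
\frac{A^{3/2}}{4\sqrt2\,a}\Big\}.
\end{gathered}
\end{equation}
Both functions tend to zero with $R$.

\medskip

{T h e o r e m\; 1}. {\it Under} (\ref{assume}), {\it for every $A>0$,
\begin{equation}\label{th1a}
(1-o(1))F(R)\le\frac A4-E(R,A)\le(1+o(1))F_+(R)\,,\qquad R\to0\,.
\end{equation}
If $V$ is unbounded, then}
\begin{equation}\label{th1b}
\frac A4-E(R,A)\sim F(R)\,,\qquad R\to0\,.
\end{equation}

\medskip

We take the expurgated exponent in the form of Csisz\'ar, K\"orner and Marton
(see \cite{SPM}):
\begin{equation}\label{defex}
E_{\rm ex}(R,A)=\sup_Q\ \inf\big\{\E\,d(X-X')+I(X;X')-R\big\}.
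\end{equation}
The supremum is over all laws $Q$ on ${\mathbb R}$ with second moment at most
$A$. The infimum is over all pairs $(X,X')$ with both marginals $Q$ and
$I(X;X')\le R$. Gallager's cost-constrained form \cite[Ch.~7]{G1} does not
exceed (\ref{defex}), by the inequality
$\ln\int e^g\,d(Q\otimes Q)\ge\E\,g(X,X')-I(X;X')$.

\medskip

{T h e o r e m\; 2}. {\it Assume} (\ref{assume}), {\it and let
$\psi(z)=O(z^s)$ as $z\to\infty$, where $1\le s<2$. Then for every $A>0$
\begin{equation}\label{th2a}
\frac A4-E_{\rm ex}(R,A)\ge(1-o(1))F(2R/s)\,,\qquad R\to0\,.
\end{equation}
If moreover $\psi(z)\sim\kappa z^s$ with $\kappa>0$, then
\begin{equation}\label{th2b}
\frac A4-E_{\rm ex}(R,A)\sim F(2R/s)\,,\qquad
F(R)\sim K\Big(\frac R{\ln(1/R)}\Big)^{\gamma},
\end{equation}
where}
\begin{equation}\label{defK}
\gamma=\frac{2-s}{4-s}\,,\qquad
K=\Big[\frac{(4-s)^2}{8(2-s)}\Big]^{\gamma}
\big[(4-s)2^{-s}A\kappa\big]^{1-\gamma}.
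\end{equation}

\medskip

By Young's inequality, $\psi(z)=O(z^s)$ holds with $s=r/(r-1)$ whenever
$\E\exp(c|V|^r)<\infty$ for some $c>0$ and $r>2$.

\medskip

{C o r o l l a r y\; 1}. {\it Let $V$ be symmetric and unbounded, with
$\E\exp(c|V|^r)<\infty$ for some $c>0$, $r>2$. Put $s=r/(r-1)$. Then for
every $A>0$
\begin{equation}\label{cor1}
\limsup_{R\to0}\frac{A/4-E_{\rm ex}(R,A)}{A/4-E(R,A)}\ge
\Big(\frac2s\Big)^{\gamma}>1\,.
\end{equation}
If $\psi(z)\sim\kappa z^s$, the ratio converges to $(2/s)^\gamma$, so that
$E(R,A)>E_{\rm ex}(R,A)$ for all sufficiently small $R>0$.}

\medskip

{\it Remark} 1. Let $V$ have a density proportional to $\exp(-|v/\sigma|^r)$,
$r>2$. Laplace's method gives $\psi(z)\sim(r-1)(\sigma z/r)^s$. For $r=4$,
for instance, $A/4-E(R,A)\sim K(R/\ln(1/R))^{1/4}$, and at a given exponent
optimal codes have asymptotically $3/2$ times the rate promised by
expurgation. This factor depends neither on $A$ nor on $\sigma$. Yet the
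relative entropy of $f$ with respect to the standard Gaussian density is at
most $\E V^2/2$, which vanishes as $\sigma\to0$.

\medskip

For a bounded interference, such as a uniform one or one taking two values
$\pm v_0$, we have $s=1$. The two sides of (\ref{th1a}) then differ by a
constant factor, which tends to one as $A/v_0^2\to0$.

\medskip

{C o r o l l a r y\; 2}. {\it Let $V$ be symmetric and bounded, with
$v_0=\operatorname{ess\,sup}V>0$. If
$$
v_0^2>\frac{3+2\sqrt2}{32}\,A\approx0.182\,A\,,
$$
then $E(R,A)>E_{\rm ex}(R,A)$ for all sufficiently small $R>0$.}

\medskip

{\it Remark} 2. The construction needs two codewords over an alphabet of size
$q$ to be allowed to agree in at least a fraction of order $q^{-1/2}$ of their
symbols. This is the source of the last term in $F_+$. To compete with
Shannon's bound for $V=0$ one would need a fraction close to $q^{-1}$, which
is why that case is out of reach here.

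\medskip

The plan is as follows. Section~2 collects properties of the distance $d$ and
sorts input distributions by amplitude. Section~3 contains the main step,
proposition~1, which finds two close words in any code. Theorem~1 is proved
in \S\,4, and theorem~2 with the corollaries in \S\,5. The three lemmas of
\S\,2 are proved in the Appendix.

\sect{\S\;2. Bhattacharyya distance and amplitude levels}

Define
$$
\lambda(a)=\inf_{0<u\le a}\frac{L(u)}{u^2}\,.
$$
This function is nonincreasing, and $\lambda(a)\le1/8$ because $d\ge0$.

\medskip

{L e m m a\; 1}. {\it The function $L$ is even and convex, $L(0)=0$, and
$\lambda(a)>0$ for every $a>0$. As $u\to\infty$:}

(a) {\it $L(u)=o(u^2)$, and $L(u)/u\to\infty$ if $V$ is unbounded;}

(b) {\it for $1\le s<2$, $\psi(z)=O(z^s)$ implies $L(u)=O(u^s)$, and
$\psi(z)\sim\kappa z^s$ implies $L(u)\sim\kappa(u/2)^s$.}

\medskip

In particular, $L(u)$ and $L(u)/u$ are nondecreasing for $u>0$. The function
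$h$ increases on $[2,\infty)$, and $h(ta)\le t^2h(a)$ for $t\ge1$. Let $a_R$
be a minimizer in the definition of $F(R)$. By lemma~1, as $R\to0$,
\begin{equation}\label{basic}
F(R)\to0\,,\qquad a_R\to\infty\,,\qquad F(R)/R\ge h(a_R)\to\infty\,.
\end{equation}
The same statements hold for $F_+$ and its minimizer.

If $R$ is so small that $F(R)\le2A\lambda(2)$, then
\begin{equation}\label{star}
Rh(a)+2A\lambda(a)\ge F(R)\,,\qquad a\ge2\,.
\end{equation}
Indeed, $2AL(u)/u^2\ge F(R)$ for $0<u\le2$. For $2\le u\le a$ we use
(\ref{defF}) and $h(a)\ge h(u)$.

For $T>0$ put $L_T(u)=L(u)\one\{|u|\le T\}$ and $d_T(u)=u^2/8-L_T(u)\ge0$.
The next lemma is a version of the two-codeword bound of \cite{SGB}. The
truncation makes it uniform in the amplitudes.

\medskip

{L e m m a\; 2}. {\it There is a constant $C=C(T,A,V)$ such that for any
$\bx,\bx'$ with $\|\bx\|^2,\|\bx'\|^2\le An$, the two error probabilities of
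any test between $\bx$ and $\bx'$ add up to at least}
$$
\exp\Big\{-\sum_{i=1}^nd_T(x_i-x_i')-C\sqrt n\Big\}.
$$

{L e m m a\; 3}. {\it Let $X,X'$ be independent copies of a random variable
with finite variance. Let $0<c\le b$ and $b+c\le T$, and put
$$
\varepsilon=4\,\E\big[X^2\one\{|X|>b\}\big]+
4\,\E\big[X^2\one\{|X|\le b\}\big]\,\Prob(|X|>c)\,.
$$
Then $\E\,L_T(X-X')\ge\lambda(b+c)\,(2\Var X-\varepsilon)$. If $c=b$, then
$\varepsilon\le8\,\E[X^2\one\{|X|>b\}]$.}

\medskip

Fix $\eta\in(0,1/10)$. In what follows, ``small $R$'' means
$R\le R_0(\eta,A,V)$, and the constants in $O(\eta)$ depend on $A$ only.
Write $F=F(R)$ and define $a_1,a_2,T$ by
\begin{equation}\label{a12}
Rh(a_1)=\eta F\,,\qquad Rh(a_2)=2F\,,\qquad T=2a_2\,.
\end{equation}
By (\ref{basic}), $a_1\to\infty$ as $R\to0$. Also $a_2\le2a_1/\eta$, since
$h(a)/a$ increases for $a\ge e$. Consider the grid
$g_k=(1+\eta)^ka_1/2$, $0\le k\le k_0$, where $k_0$ is the first index with
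$g_{k_0}\ge a_2$.

For a law $Q$ on ${\mathbb R}$ let $w(Q,a)=\int_{|x|>a}x^2\,dQ$. The
{\it level} of $Q$ is the largest grid point $a$ with $w(Q,a)>\eta$. If
$w(Q,a_1/2)\le\eta$, we say that $Q$ has no level. The level of a codeword is
that of its empirical distribution. We shall use the following facts, where
$a$ denotes the level:
\begin{equation}\label{levels}
\begin{array}{ll}
Rh(a)\ge\eta F/4&\mbox{always};\\[2pt]
Rh(a)\ge2F&\mbox{if }a=g_{k_0};\\[2pt]
w(Q,(1+\eta)a)\le\eta\ \mbox{ and }\ (1+2\eta)a\le T\quad&
\mbox{if }a<g_{k_0}.
\end{array}
\end{equation}
Finally, (\ref{star}) gives, for every grid point $a$,
\begin{equation}\label{star2}
2A\lambda(a_1)\ge(1-\eta)F\,,\qquad
Rh(a)+2A\lambda\big((1+2\eta)a\big)\ge(1+2\eta)^{-2}F\,.
\end{equation}

\sect{\S\;3. Two close codewords}

{P r o p o s i t i o n\; 1}. {\it Let $R$ be small. Every set of at least
$e^{Rn}/2$ points of the ball $\|\bx\|^2\le An$ contains two distinct points
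$\bx,\bx'$ with}
\begin{equation}\label{prop1}
\frac1n\sum_{i=1}^nd_T(x_i-x_i')\le\frac A4-(1-O(\eta))F+o(1)\,,\qquad
n\to\infty\,.
\end{equation}

{P r o o f}. For a subset ${\cal B}$ let $X,X'$ be independent and uniformly
distributed on ${\cal B}$. Put
$$
S=\frac1n\sum_i\Var X_i\,,\qquad
D({\cal B})=\frac1n\sum_i\E\,d_T(X_i-X_i')
=\frac S4-\frac1n\sum_i\E\,L_T(X_i-X_i')\,.
$$
Some pair of distinct points of ${\cal B}$ makes the left-hand side of
(\ref{prop1}) at most $D({\cal B})|{\cal B}|/(|{\cal B}|-1)$. So it suffices
to find ${\cal B}$ of exponential size with $A/4-D({\cal B})\ge(1-O(\eta))F$.

Let $\Phi$ be any number with $0\le\Phi\le n^{-1}\sum_i(\E X_i)^2$. Then
$S\le A-\Phi$, and hence
\begin{equation}\label{plot0}
A/4-D({\cal B})\ge\Phi/4\,.
\end{equation}
To keep the contribution of the loss as well, apply lemma~3 to each $X_i$ with
the same $b$ and $c$. Let $\bar\varepsilon$ be the average over $i$ of the
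resulting numbers $\varepsilon$, and let $\lambda=\lambda(b+c)\le1/8$. Then
$D({\cal B})\le S(1/4-2\lambda)+\lambda\bar\varepsilon$, so
\begin{equation}\label{plot}
A/4-D({\cal B})\ge\lambda(2A-\bar\varepsilon)+\Phi(1/4-2\lambda)\,.
\end{equation}

Sort the given points by level, and let ${\cal B}_0$ be the largest of the
$k_0+2$ classes. It has at least $e^{Rn}/(2k_0+4)$ points.

\medskip

{C a s e\; 1}: the points of ${\cal B}_0$ have no level. Take
${\cal B}={\cal B}_0$, $b=c=a_1/2$ and $\Phi=0$. Then
$\bar\varepsilon\le8\eta$, and the claim follows from (\ref{plot}) and
(\ref{star2}).

\medskip

{C a s e\; 2}: the points of ${\cal B}_0$ have level $a$. We shrink
${\cal B}_0$ one coordinate at a time. A state of the process consists of a set
${\cal B}\subseteq{\cal B}_0$, thresholds $u_i\ge0$ and signs $\sigma_i$, such
that $\sigma_ix_i\ge u_i$ for all $\bx\in{\cal B}$ whenever $u_i>0$.
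Initially ${\cal B}={\cal B}_0$ and all $u_i=0$. Put
$$
\Phi=\frac1n\sum_iu_i^2\,,\qquad
\Lambda=\frac1n\ln\frac{|{\cal B}_0|}{|{\cal B}|}\,.
$$
This $\Phi$ may be used in (\ref{plot0}) and (\ref{plot}). Call a state
{\it sparse} if $\Prob(|X_i|>\eta a)<\eta$ for every $i$ with $u_i=0$.

The process stops as soon as $\Phi\ge4F$, or as soon as the state is sparse
and $\Lambda\ge(1-2\eta)R$. Otherwise it makes one of the following steps.

\smallskip

{\it Step from a state that is not sparse.} There are $i$ with $u_i=0$ and a
sign $\sigma$ such that $\Prob(\sigma X_i>\eta a)\ge\eta/2$. Keep only the
points with $\sigma x_i>\eta a$, and set $u_i=\eta a$, $\sigma_i=\sigma$. The
increments satisfy $n\Delta\Phi=\eta^2a^2$ and
$n\Delta\Lambda\le\ln(2/\eta)$. Since $a\to\infty$ as $R\to0$, for small $R$
we have
\begin{equation}\label{step1}
\Delta\Phi\ge16\eta^{-2}h(a)\,\Delta\Lambda\,.
\end{equation}

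{\it Step from a sparse state.} Let $t_i=\max\{a,2u_i\}$. We claim that there
are $i$, a sign $\sigma$ and $u\ge t_i$ with
\begin{equation}\label{tail}
\Prob(\sigma X_i>u)\ge\frac{\eta a}{12u^3}\,.
\end{equation}
If not, then for every $i$
$$
\E\big[X_i^2\one\{|X_i|>t_i\}\big]
=t_i^2\,\Prob(|X_i|>t_i)+\int_{t_i}^\infty2u\,\Prob(|X_i|>u)\,du
<\frac{\eta a}{2t_i}\le\frac\eta2\,.
$$
But every point of ${\cal B}$ has level $a$, so the average of the left-hand
sides over $i$ exceeds $\eta-4\Phi>\eta-16F$. This is at least $\eta/2$ for
small $R$, which proves the claim.

Keep only the points with $\sigma x_i>u$, and replace $(u_i,\sigma_i)$ by
$(u,\sigma)$. Then
$$
n\Delta\Phi=u^2-u_i^2\,,\qquad n\Delta\Lambda\le\ln\frac{12u^3}{\eta a}\,,
$$
where $u_i$ is the old threshold. Either $u_i\le\eta a$, and then
$u^2-u_i^2\ge(1-\eta^2)u^2$. Or $u_i\ge a$, and then $u\ge2a$ and
$u^2-u_i^2\ge3u^2/4$. The function $u^2/\ln(12u^3/(\eta a))$ increases for
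$u\ge a$. Hence for small $R$
\begin{equation}\label{step2}
\Delta\Phi\ge\min\Big\{\frac{(1-\eta^2)a^2}{\ln(12a^2/\eta)}\,,\
\frac{3a^2}{\ln(96a^2/\eta)}\Big\}\Delta\Lambda
\ge4(1-\eta)h(a)\,\Delta\Lambda\,.
\end{equation}

Every step adds at least $\eta^2a^2/n$ to $\Phi$, so the process stops. Every
step adds $O(n^{-1}\ln n)$ to $\Lambda$, because (\ref{tail}) forces
$u\le\sqrt{An}$. Once $\Lambda$ has reached $(1-2\eta)R$, only steps of the
first kind are made. By (\ref{step1}) and (\ref{levels}), if they add $\eta R$
to $\Lambda$, then they add at least $4F$ to $\Phi$, and the process stops.
So at the end $\Lambda\le(1-\eta)R+o(1)$, and ${\cal B}$ has exponential size.

If the final state has $\Phi\ge4F$, we are done by (\ref{plot0}). Otherwise
it is sparse, and (\ref{step1}) and (\ref{step2}) give
\begin{equation}\label{phi}
4F>\Phi\ge4(1-\eta)(1-2\eta)Rh(a)\,.
\end{equation}
By (\ref{levels}) this rules out $a=g_{k_0}$. Apply (\ref{plot}) with
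$b=(1+\eta)a$ and $c=\eta a$. There are three contributions to
$\bar\varepsilon$.
\begin{itemize}
\item The first terms of the numbers $\varepsilon$ contribute at most $4\eta$,
by (\ref{levels}).
\item The second terms with $u_i=0$ contribute at most $4\eta A$, since the
state is sparse.
\item If $u_i>0$, then $u_i\ge\eta a$, so the second term is at most
$4b^2\le16u_i^2/\eta^2$. These terms contribute at most
$16\Phi/\eta^2\le64F/\eta^2$, which is at most $\eta$ for small $R$.
\end{itemize}
Thus $\bar\varepsilon=O(\eta)$. Also $\lambda(b+c)\le\eta$ for small $R$, by
lemma~1(a). From (\ref{plot}), (\ref{phi}) and (\ref{star2}) we obtain
$$
\frac A4-D({\cal B})\ge(1-O(\eta))
\Big[2A\lambda\big((1+2\eta)a\big)+Rh(a)\Big]\ge(1-O(\eta))F\,.
\qquad\blacktriangle
$$

\sect{\S\;4. Proof of theorem 1}

Take a code with average error probability $P_{\rm e}$. At least half of its
words have conditional error probability at most $2P_{\rm e}$. Proposition~1
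selects two of them, and lemma~2 gives
$$
\frac1n\ln\frac1{4P_{\rm e}}\le\frac A4-(1-O(\eta))F(R)+o(1)\,,\qquad
n\to\infty\,.
$$
This holds for every $\eta$ and all $R\le R_0(\eta,A,V)$, which proves the
first inequality in (\ref{th1a}).

For the second we use the following known result \cite{Ih,TVZ}. It is obtained
from Goppa codes on the modular curves $X_0(\ell)$ with $\ell$ prime. The
genus of these curves is asymptotic to $\ell/12$, so all large lengths are
covered.

\medskip

{T h e o r e m\; 3} (Ihara; Tsfasman, Vl\u adu\c t, Zink). {\it Let $p$ be a
fixed prime and $q=p^2$. For all $N$ and $k\le N$ there is a linear code over
${\mathbb F}_q$ of length $N$ and dimension $k$ whose minimum distance is at
least $N-k-N/(p-1)-o(N)$, $N\to\infty$.}

\medskip

Let $p$ be odd, $m=(q+1)/2$ and $a=\sqrt{Am}$. Represent the elements of
${\mathbb F}_q$ by $q$ of the $2m$ vectors $\pm ae_j\in{\mathbb R}^m$, where
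$e_1,\ldots,e_m$ is the standard basis. The Bhattacharyya distance between two
such vectors is $2d(a)$ or $d(2a)$. For large $a$ we have $d(2a)\ge2d(a)$, by
lemma~1(a).

Apply theorem~3 with $N=\lfloor n/m\rfloor$ and $k=\lceil Rn/\ln q\rceil$,
assuming $Rm<\ln q$. Keep $\lceil e^{Rn}\rceil$ codewords, replace their
symbols by the vectors above, and pad with zeros to length $n$. The power
constraint is satisfied. The union bound and the Bhattacharyya bound give
$$
\liminf_{n\to\infty}\frac1n\ln\frac1{P_{\rm e}(R,A,n)}\ge
\frac{2d(a)}m\Big(1-\frac{Rm}{\ln q}-\frac1{p-1}\Big)-R\,.
$$
Since $2d(a)/m=A/4-2AL(a)/a^2$, it follows that
\begin{equation}\label{ach}
\frac A4-E(R,A)\le\frac{2AL(a)}{a^2}+\frac{Ra^2}{4\ln q}+\frac A{4(p-1)}+R\,.
\end{equation}

Let $a^*$ be a minimizer for $F_+(R)$, and choose the largest prime $p$ for
which $a\le a^*$. As $R\to0$ we have $a^*\to\infty$, so $a\sim a^*$ by the
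prime number theorem. Moreover,
$$
L(a)\le L(a^*)\,,\qquad\ln q\sim2\ln a\,,\qquad p\sim a\sqrt{2/A}\,,\qquad
R=o(Rh(a))\,.
$$
In particular $Rm/\ln q\sim4Rh(a)/A\to0$, so the construction applies. The
right-hand side of (\ref{ach}) is at most $(1+o(1))F_+(R)$, and (\ref{th1a})
is proved.

If $V$ is unbounded, then $1/a_R=o(L(a_R)/a_R^2)$ by lemma~1(a). Putting
$a=a_R$ in the definition of $F_+$ shows that $F_+(R)\sim F(R)$. This gives
(\ref{th1b}). $\qquad\blacktriangle$

\sect{\S\;5. Proof of theorem 2}

Assume that $\psi(z)=O(z^s)$. Putting $a=R^{-1/(4-s)}$ in (\ref{defF}) and
using lemma~1(b), we get
\begin{equation}\label{Fup}
F(R)=O(R^\gamma)\,.
\end{equation}

{P r o p o s i t i o n\; 2}. {\it Inequality} (\ref{th2a}) {\it holds.}

\medskip

{P r o o f}. Put $R'=2R/s$. We use the notation of \S\,2 with $R'$ in place of
$R$; in particular, $F=F(R')$. All $o(1)$ terms refer to $R\to0$ with $\eta$
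fixed, and they are uniform in the law $Q$.

For every grid point $a$ we have, with a constant $c_1>0$ independent of $R$,
\begin{equation}\label{Ra}
c_1a^{-3}\le R\le a^{s-4+o(1)}\,.
\end{equation}
The upper bound follows from $R'h(a)=O(F)$ and (\ref{Fup}). For the lower
bound, note that $a_{R'}\le a_2$ and that $L(u)/u$ is nondecreasing. Hence
$R'h(a_2)=2F\ge2AL(2)/a_2$. It remains to recall that $a_2/a$ is bounded.

Fix a law $Q$ with second moment at most $A$. It suffices to construct a pair
$(X,X')$ with marginals $Q$ such that $I(X;X')\le R$ and
\begin{equation}\label{goal}
\frac A4-\E\,d(X-X')=\frac{A-\Var X}4+\frac{\Cov(X,X')}4+\E\,L(X-X')
\ge(1-O(\eta))F\,.
\end{equation}
We shall use the inequality $(A-\Var X)/4\ge2\lambda(t)(A-\Var X)$, valid for
every $t>0$.

\medskip

{C a s e\; 1}: $Q$ has no level. Take $X,X'$ independent. By lemma~3 with
$b=c=a_1/2$, the left-hand side of (\ref{goal}) is at least
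$\lambda(a_1)(2A-8\eta)$. Now apply (\ref{star2}).

\medskip

{C a s e\; 2}: $Q$ has level $a$, and $w(Q,a^2)>\eta/2$. Let $W=0$ if
$|X|\le a^2$. Otherwise let $W$ record the sign of $X$ and the integer $j\ge0$
with $2^ja^2<|X|\le2^{j+1}a^2$. Let $X'$ be a conditionally independent copy of
$X$ given $W$.

A nonzero value of $W$ with index $j$ has probability at most $A4^{-j}a^{-4}$.
Therefore $I(X;X')\le H(W)=O(a^{-4}\ln a)$, which is at most $R$ by
(\ref{Ra}). On the event $W\ne0$ we have $\E(X|W)^2\ge X^2/4$. So
$$
\E\,d(X-X')\le\frac{\E X^2-\E[\E(X|W)^2]}4\le\frac A4-\frac\eta{32}\,,
$$
and (\ref{goal}) holds for small $R$.

\medskip

{C a s e\; 3}: $Q$ has level $a$, and $w(Q,a^2)\le\eta/2$. Then the amplitudes
in $(a,a^2]$ contribute more than $\eta/2$ to the second moment. Split them by
sign and into at most $1+\log_2a$ dyadic intervals. We find $u\ge a$ and a set
$B=\{x:\ u<\sigma x\le2u\}$ whose probability $p=Q(B)$ satisfies
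\begin{equation}\label{pbound}
\frac\eta{16u^2(1+\log_2a)}\le p\le\frac A{u^2}\,.
\end{equation}
Put
$$
g(x)=\frac{\one_B(x)-p}{p(1-p)}\,,\qquad
\theta=\frac{4(1-\eta)R'h(a)}{u^2}=\frac{(1-\eta)Ra^2}{su^2\ln a}\,.
$$
By (\ref{Ra}) and (\ref{pbound}),
$$
p=o(1)\,,\qquad\theta/p=O(Ra^2)=o(1)\,,\qquad
\theta/p^2\le a^{s+o(1)}(u/a)^2\,.
$$
So $1+\theta g(x)g(x')\ge1-\eta$ for small $R$. Let $(X,X')$ have this
function as its density with respect to $Q\otimes Q$. Both marginals are $Q$,
because $\int g\,dQ=0$.

The set $B\times B$ has probability $p^2+\theta$, and the density on it is
$1+\theta/p^2$. Elsewhere the density is at most $1+2\theta$. Hence
$$
I(X;X')\le\theta\big[\ln(1+\theta/p^2)+3\big]
\le\frac{(1-\eta)R}{s\ln a}\Big(\frac au\Big)^2
\Big[(s+o(1))\ln a+2\ln\frac ua\Big]\le R
$$
for small $R$. In the last step we used $2(a/u)^2\ln(u/a)\le1$. Next,
$|\E\,Xg(X)|=|\E(X|X\in B)-\E X|/(1-p)\ge u-\sqrt A$. So for small $R$
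\begin{equation}\label{cov}
\frac{\Cov(X,X')}4=\frac\theta4\big(\E\,Xg(X)\big)^2\ge(1-2\eta)R'h(a)\,.
\end{equation}

If $a=g_{k_0}$, then (\ref{goal}) follows from (\ref{cov}) and (\ref{levels}).
If $a<g_{k_0}$, apply lemma~3 with $b=(1+\eta)a$ and $c=\eta a$. By
(\ref{levels}) and Chebyshev's inequality,
$\varepsilon\le4\eta+4A^2/(\eta a)^2\le5\eta$. The density of $(X,X')$ is at
least $1-\eta$, and $L\ge L_T\ge0$. Therefore
$$
\E\,L(X-X')\ge(1-\eta)\lambda\big((1+2\eta)a\big)(2\Var X-5\eta)\,.
$$
Together with (\ref{cov}) and (\ref{star2}), this gives (\ref{goal}).
$\qquad\blacktriangle$

\medskip

Now let $\psi(z)\sim\kappa z^s$. By lemma~1(b), $2AL(a)/a^2\sim\beta a^{s-2}$
with $\beta=2^{1-s}A\kappa$. At $a=a_R$ both terms in (\ref{defF}) are
$O(R^\gamma)$, which forces
\begin{equation}\label{aR}
a_R=R^{-1/(4-s)+o(1)}\,.
\end{equation}
For any $a$ of this form, $Rh(a)\sim\alpha a^2$ with
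$\alpha=(4-s)R/(8\ln(1/R))$. The weighted inequality between the arithmetic
and geometric means gives
\begin{equation}\label{amgm}
\min_{a>0}\big(\alpha a^2+\beta a^{s-2}\big)=
\Big(\frac\alpha\gamma\Big)^\gamma\Big(\frac\beta{1-\gamma}\Big)^{1-\gamma},
\end{equation}
and the minimizer is again of the form (\ref{aR}). This proves the second
relation in (\ref{th2b}), with the constant (\ref{defK}).

It remains to bound $E_{\rm ex}$ from below. Let $a=a_{R'}$ and
$\omega=A/a^2$. Let $Q$ put mass $\omega$ at $a$ and mass $1-\omega$ at $0$.
For a pair with these marginals write $\theta=\Prob(X=X'=a)$. Then
$$
\E\,d(X-X')=2(\omega-\theta)d(a)\,,\qquad
I(X;X')\ge\theta\ln\frac\theta{e\omega^2}\,.
$$
The last function increases for $\theta>\omega^2$. At
$\theta_0=(1+\eta)R/(s\ln a)$ we have $\theta_0/\omega^2=a^{s+o(1)}$ by
(\ref{aR}), so the function equals $(1+\eta+o(1))R$ there. Thus
$I(X;X')\le R$ implies $\theta\le\theta_0$ for small $R$. Since
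$d(a)\le a^2/8$,
$$
\frac A4-E_{\rm ex}(R,A)\le\frac{2AL(a)}{a^2}+\frac{\theta_0a^2}4+R
\le(1+\eta+o(1))F(R')\,.
$$
As $\eta$ is arbitrary, this and proposition~2 prove theorem~2.
$\qquad\blacktriangle$

\medskip

{P r o o f \, o f \, c o r o l l a r y \, 1}. The tail condition implies
(\ref{assume}). Put $t=2/s$. By (\ref{th1b}) and (\ref{th2a}), the ratio in
(\ref{cor1}) is at least $(1-o(1))F(tR)/F(R)$. Suppose that
$F(tR)\le\rho F(R)$ for all $R\le R_1$, with some $\rho<t^\gamma$. Then
$F(R_1t^{-k})\ge\rho^{-k}F(R_1)$ for all $k$, contrary to (\ref{Fup}). This
proves (\ref{cor1}). The last statement follows from (\ref{th1b}) and
(\ref{th2b}). $\qquad\blacktriangle$

\medskip

{P r o o f \, o f \, c o r o l l a r y \, 2}. Here $\psi(z)\sim v_0z$, so
$s=1$, $\gamma=1/3$ and $\beta=Av_0$. The computation leading to (\ref{amgm})
applies to $F_+$ with $\beta$ replaced by $\beta+A^{3/2}/(4\sqrt2)$. So
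(\ref{th1a}) and (\ref{th2b}) give
$$
\limsup_{R\to0}\frac{A/4-E(R,A)}{A/4-E_{\rm ex}(R,A)}\le
2^{-1/3}\Big(1+\frac{\sqrt{A/32}}{v_0}\Big)^{2/3}.
$$
The right-hand side is less than one exactly when $v_0^2>(3+2\sqrt2)A/32$.
$\qquad\blacktriangle$

\bigskip

\hfill{\large\sl APPENDIX}

\medskip

{P r o o f \, o f \, l e m m a \, 1}. The function $\psi$ is even and smooth.
Its second derivative is the variance of $V$ under a tilted law, so
$\psi''>0$. Substituting $f$ into (\ref{defL}) gives
\begin{equation}\label{Lform}
L(u)=\ln\E\exp\Big\{\frac{\psi(\xi+u/2)+\psi(\xi-u/2)}2\Big\},
\end{equation}
where $\xi$ is standard Gaussian. The exponent is even and convex in $u$, and
therefore so is $L$. Also $L(0)=-d(0)=0$.

Let $Z$ have density $f$, and put
$\delta(u,z)=[\psi(z+u/2)+\psi(z-u/2)]/2-\psi(z)\ge0$. By (\ref{Lform}) and
Jensen's inequality, for $0<u\le a$,
$$
L(u)=\ln\E\,e^{\delta(u,Z)}\ge\E\,\delta(u,Z)\ge
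\frac{u^2}8\,\Prob(|Z|\le1)\min_{|z|\le1+a/2}\psi''(z)\,.
$$
So $\lambda(a)>0$.

Since $\psi$ is even and convex, the exponent in (\ref{Lform}) is at least
$\psi(u/2)$. Hence $L(u)\ge\psi(u/2)$. We have
$\psi(z)/z\to\operatorname{ess\,sup}V$ as $z\to\infty$, so $L(u)/u\to\infty$
for unbounded $V$.

Suppose now that $\psi(z)\le\mu|z|^s+C$ for all $z$, where $1\le s\le2$, and
$\mu<1/2$ if $s=2$. By concavity and subadditivity of $x^{s/2}$,
$$
\frac{|\xi+t|^s+|\xi-t|^s}2\le(\xi^2+t^2)^{s/2}\le|\xi|^s+|t|^s\,.
$$
Therefore $L(u)\le\mu|u/2|^s+C+\ln\E\,e^{\mu|\xi|^s}$, and the last term is
finite. Assumption (\ref{assume}) and the inequality
$zV\le\mu z^2+V^2/(4\mu)$ allow $s=2$ with every $\mu>0$. This gives
$L(u)=o(u^2)$. For $s<2$ we get the upper bounds in (b). The lower bound in (b)
follows from $L(u)\ge\psi(u/2)$. $\qquad\blacktriangle$

\medskip

{P r o o f \, o f \, l e m m a \, 2}. Let $\Delta_i=x_i-x_i'$. Reveal $v_i$ to
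the receiver whenever $|\Delta_i|>T$. This can only help the best test. The
noise density in coordinate $i$ is then $f_i=f$ if $|\Delta_i|\le T$, and is
standard Gaussian otherwise. After a shift, the two hypotheses have densities
$$
P_\pm(z)=\prod_if_i(z_i\pm\Delta_i/2)\,.
$$
The two error probabilities add up to at least $\int\min\{P_+,P_-\}$.

Let $Z_i$ be independent, with densities proportional to
$\sqrt{f_i(z+\Delta_i/2)f_i(z-\Delta_i/2)}$. Put
$\ell_i(z)=\ln[f_i(z+\Delta_i/2)/f_i(z-\Delta_i/2)]$. Then
$$
\int\min\{P_+,P_-\}=\exp\Big\{-\sum_id_T(\Delta_i)\Big\}\,
\E\exp\Big\{-\frac12\Big|\sum_i\ell_i(Z_i)\Big|\Big\}.
$$
The density of $Z_i$ is even and $\ell_i$ is odd, so $\E\,\ell_i(Z_i)=0$.

If $|\Delta_i|>T$, then $\E\,\ell_i(Z_i)^2=\Delta_i^2$. If $|\Delta_i|\le T$,
we use $|\psi(z)|\le z^2/8+C$. It shows that the density of $Z_i$ is
$O(e^{-3z^2/8})$ and that $\ell_i(z)=O(1+z^2)$, uniformly in $\Delta_i$. So in
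this case $\E\,\ell_i(Z_i)^2=O(1)$. Since $\sum_i\Delta_i^2\le4An$, we get
$\E|\sum_i\ell_i(Z_i)|=O(\sqrt n)$. Jensen's inequality finishes the proof.
$\qquad\blacktriangle$

\medskip

{P r o o f \, o f \, l e m m a \, 3}. Let $G$ be the event $|X-X'|>b+c$. Off
$G$ we have $L_T(X-X')\ge\lambda(b+c)(X-X')^2$. On $G$, either $|X|>b$, or
$|X|\le b$ and $|X'|>c$. By symmetry and independence,
$$
\E\big[(X-X')^2\one_G\big]\le2\,\E\big[(X^2+X'^2)\one_G\big]
=4\,\E\big[X^2\one_G\big]\le\varepsilon\,.
$$
Since $\E(X-X')^2=2\Var X$, the first statement follows. For the second, note
that $b^2\,\Prob(|X|>b)\le\E[X^2\one\{|X|>b\}]$. $\qquad\blacktriangle$

\end{document}
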